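\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of the analyticity of the ancestors]
{A short proof of the analyticity of the total ancestor potential of a singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em 2020 Math. Subj. Class.} 14N35, 32S30, 53D45}
\thanks{{\em Key words and phrases:} Frobenius structure, caustic,
stationary phase, Virasoro constraints}

\begin{document}

\begin{abstract}
Givental's total ancestor potential of an isolated singularity is
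defined at the semi-simple points of the base of a miniversal
deformation. Milanov proved that it extends analytically to the whole
base. We deduce this theorem directly from the Virasoro constraints
of the Witten--Kontsevich tau-function. Integration by parts reduces
the problem to the polynomial $\zeta^3/3-s\zeta$, where it is solved
by a parity argument and one contour integral.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If a projective manifold has semi-simple quantum cohomology, then its
Gromov--Witten invariants in all genera are given by a formula of
Givental \cite{G1,G2}, proved in general by Teleman \cite{Te}. The
formula involves only the genus 0 theory and the Witten--Kontsevich
tau-function. It can therefore be written down at a semi-simple point
of any conformal Frobenius manifold, and the result is called the
{\em total ancestor potential}. Its individual terms have poles along
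the {\em caustic}, where semi-simplicity fails. In Gromov--Witten
theory the poles cancel because the sum has a geometric meaning. In
general they need not cancel.

Let $f\colon(\C^m,0)\to(\C,0)$ have an isolated critical point of
multiplicity $N$, and let $F(t,x)$, $t\in B$, be a miniversal
deformation. A primitive form $\omega$ makes $B$ into a Frobenius
manifold (see \cite{Sa,He}). It is semi-simple on the dense open set
$B_{\rm ss}$ where all critical points of $F(t,\cdot)$ are
non-degenerate. The total ancestor potential $\A_t(\hbar;\bt)$ is a
formal series whose coefficients are analytic functions of
$t\in B_{\rm ss}$. The following statement was conjectured by
Givental.

\begin{theorem}[Milanov \cite{M2}]\label{t1}
For every isolated singularity and every primitive form, all
coefficients of $\A_t(\hbar;\bt)$ extend to analytic functions on $B$.
\end{theorem}

The theorem allows one to restrict $\A_t$ to the marginal
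deformations, as the Landau--Ginzburg/Calabi--Yau correspondence
requires (see \cite{MR}). Milanov's proof builds on the
Eynard--Orantin recursion for $\A_t$ (see \cite{DOSS,M1}), on the
propagators and twisted vertex algebra modules of \cite{BM}, and on
Hertling's theorem that the genus 1 potential is analytic \cite{He}.
A second approach is due to Janda \cite{J}, who proves a more general
extension theorem for cohomological field theories by comparison with
the $A_2$-singularity. There the cancellation of poles for $A_2$ comes
from the existence of Witten's 3-spin class and from Teleman's
classification (see \cite{PPZ}). Janda also mentions a proof by
Dubrovin, Liu, and Zhang, which we have not seen.

The proof below needs none of these results. Apart from the definition
of $\A_t$ and textbook singularity theory, it uses only the Virasoro
constraints for the point. We first treat the polynomial
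$\la=\zeta^3/3-s\zeta$. At each of its critical points the Virasoro
constraints say that the residues of a certain exponential series in
an auxiliary variable $\kappa$ vanish through order $\kappa^2$. By
parity they vanish at order $\kappa^3$ too. Since $\la$ has degree 3,
the orders $\kappa,\kappa^2,\kappa^3$ determine all derivatives of the
potential. The two residues add up to a residue at infinity, which is
polynomial in $s$. The induction treats all genera alike and has no
initial cases. We then pass to an arbitrary singularity by
integrating by parts in the oscillatory integrals. The argument
concerns the potential only and does not give Janda's statement about
cohomology classes.

Several of the ideas are borrowed. Restricting attention to critical
points of type $A_2$ by Hartogs' theorem follows \cite{He,M2}, and
factoring the $R$-matrix through that of $A_2$ is Janda's idea. A
cubic equation is also the heart of Milanov's proof, which follows
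Bouchard and Eynard \cite{BE}; see \cite{BBCKS,ABDKS} for general
results on colliding ramification points. That the linear and
quadratic loop equations imply higher ones is known from
\cite{BKLPS,DKPS}, and exponential generating series for them appear
in \cite{ABDKS}. The Gaussian operator of Section \ref{sec:loop} is
that of Kostov and Orantin \cite{KO}, Lemma \ref{L:V} is a special
case of a formula of Eynard \cite{E} (see also \cite{DNOPS}), and the
rationality in Lemma \ref{L:W} was observed by Coates, Iritani, and
Tseng (see \cite{CI}). Our contribution is to combine these ideas into
a short direct argument, in which everything we need from them is
proved.

\section{The Frobenius structure of an isolated singularity}

We take the usual representative of $F$ on an open set
$X\subset B\times\C^m$, so that the fiberwise critical set is finite
over $B$. The map $v\mapsto\p_vF$ identifies the tangent space of $B$
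at $t$ with the direct sum of the local algebras of the critical
points of $F(t,\cdot)$. The primitive form $\omega$ is a holomorphic
volume form on the fibers of $X\to B$. Its residue pairing is flat,
and we use it to identify all tangent spaces with one space $H$. The
unit $\one\in H$ satisfies $\p_\one F=1$ at every critical point.

\subsection{The caustic}

\begin{lemma}\label{L:codim}
Outside an analytic subset of $B$ of codimension at least $2$, all
critical points of $F(t,\cdot)$ are of type $A_1$ or $A_2$.
\end{lemma}
\begin{proof}
A critical point with Hessian matrix $Q$ and cubic term $P$ is of type
$A_1$ or $A_2$ unless $Qe=0$ and $P(e)=0$ for some
$[e]\in\mathbb{P}^{m-1}$. For fixed $e$ these are $m+1$ independent
linear conditions, and being critical imposes $m$ more. So the
remaining critical points define a closed algebraic set of codimension
at least $m+2$ in the space of 3-jets modulo constants. This set is a
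union of orbits of the group of coordinate changes. The jet map of $F$
is transversal to these orbits, because the functions $\p_vF$ span
each local algebra. Hence the preimage of the set has dimension at
most $N-2$. It lies in the critical set, so its image in $B$ is
analytic.
\end{proof}

\subsection{Stationary phase expansions}

Let $p$ be a non-degenerate critical point of a function $\phi$ of $m$
variables, and let $\eta$ be a germ at $p$ of a holomorphic $m$-form.
Choose coordinates with $\phi=\phi(p)+\frac12\sum\xi_j^2$. We define
$\Lap_p(\eta)\in\C[[z]]$ by inserting the Taylor series of $\eta$ into
\[
(2\pi z)^{-m/2}\int e^{-(\phi-\phi(p))/z}\,\eta
\]
and integrating term by term over $\xi\in\mathbb{R}^m$. Up to sign,
$\Lap_p$ does not depend on the coordinates. We extend it
$\C[[z]]$-linearly. For $m=1$ we have
\begin{equation}\label{Lap}
\Lap_p\Big(\sum_{l\geq0}\eta_l\,\xi^l\,d\xi\Big)
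=\sum_{k\geq0}(2k-1)!!\;\eta_{2k}\,z^k ,
\end{equation}
and integration by parts takes the form
\begin{equation}\label{parts}
\Lap_p(h\,d\phi)=z\,\Lap_p(dh).
\end{equation}

Let $t\in B_{\rm ss}$, and let $p_1,\dots,p_N$ be the critical points
of $F(t,\cdot)$, with critical values $u_i$. The structure connection
of $B$ has a unique formal solution
$\Psi_tR_t(z)e^{{\rm diag}(u_i)/z}$ with $R_t=1+O(z)$, where
$\Psi_t\colon\C^N\to H$ is the frame of normalized idempotents. It
satisfies $R_t(-z)^*R_t(z)=1$ (see \cite{G1}). By the defining
property of a primitive form, the gradients of the integrals
$(-2\pi z)^{-m/2}z\int e^{F/z}\omega$ are horizontal. Their stationary
phase expansions are therefore the columns of this solution (see
\cite{G3}, Section 6). Put
\[
T_t(z):=R_t(z)^{-1}\Psi_t^{-1}=\big(\Psi_tR_t(-z)\big)^* .
\]
Changing $z$ to $-z$ in the integrals we get
\begin{equation}\label{T}
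\big(T_t(z)\,v\big)_i=\Lap_{p_i}\big(\p_vF\;\omega-z\,\p_v\omega\big),
\qquad v\in H .
\end{equation}
The sign of $\Lap_{p_i}$ corresponds to the sign of the $i$-th
normalized idempotent.

\section{Givental's quantization formalism}

\subsection{Quantized symplectic transformations}

Let $E$ be a finite-dimensional vector space with a non-degenerate
symmetric form, and let $\gamma_E\in E\otimes E$ be the inverse form.
Given $c\in E[[z]]$, we write points of $E[[z]]$ as $\q=c+\bt$. We
give degree 1 to the coordinates of $\bt$ and degree 2 to $\hbar$. A
{\em formal function at $c$} is a sum $Z=\sum_{n\geq0}Z_n$, where
$Z_n$ is a homogeneous polynomial of degree $n$ in $\hbar^{\pm1}$ and
finitely many coordinates of $\bt$. For $e\in E[[z]]$ let $\p_e$ be
the derivative in $\bt$ along $e$. A tensor
$V\in(E\otimes E)[[z_1,z_2]]$ defines a second order operator $\p_V$
by the rule $ez_1^k\otimes e'z_2^l\mapsto\p_{ez^k}\p_{e'z^l}$.

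Suppose that $\dim E=\dim E'$. A series
$T(z)\in{\rm Hom}(E,E')[[z]]$ is {\em symplectic} if
$T(z)T(-z)^*=1$, or equivalently if
\[
V_T:=\frac{\gamma_{E'}-\big(T(z_1)\otimes T(z_2)\big)\gamma_E}{z_1+z_2}
\]
is a power series. If $Z$ is a formal function at $Tc$, then
\[
(T^\sharp Z)(\q):=\big(e^{\hbar\,\p_{V_T}/2}Z\big)(T\q)
\]
is a formal function at $c$. The operation $T^\sharp$ preserves
degrees and is a finite sum in each degree. Since
$V_{TG}=V_T+(T\otimes T)V_G$, the chain rule gives
\begin{equation}\label{comp}
(TG)^\sharp=G^\sharp\,T^\sharp .
\end{equation}

\subsection{The Witten--Kontsevich tau-function}

Let $\langle\tau_{k_1}\cdots\tau_{k_l}\rangle_g$ be the integral of
$\psi_1^{k_1}\cdots\psi_l^{k_l}$ over
$\overline{\mathcal{M}}_{g,l}$. If we sum the insertions of $\tau_1$
by the dilaton equation, then the tau-function $\D(\hbar;\q)$,
$\q=\sum q_kz^k$, becomes
\begin{equation}\label{WK}
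\log\D=-\frac{\log(-q_1)}{24}
+\sum_{2g-2+l>0}\frac{\hbar^{g-1}}{l!}\sum_{k_1,\dots,k_l\neq1}
\langle\tau_{k_1}\cdots\tau_{k_l}\rangle_g\,
\frac{q_{k_1}\cdots q_{k_l}}{(-q_1)^{2g-2+l}} .
\end{equation}
Only terms with $\sum(k_i-1)=3g-3$ occur. So there are finitely many
terms with a given genus and a given power of $q_0$, and those of
genus 0 are divisible by $q_0^3$. It follows that $\D$ is a formal
function at every $c=c_1z+c_2z^2+\cdots$ with $c_1\neq0$. The degree 0
part of $\log\D$ is $-\frac1{24}\log(-c_1)$, and each part of positive
degree is a polynomial in $\hbar^{\pm1}$, $\bt$, and
$c_1^{-1},c_2,c_3,\dots$. The branch of the logarithm and the change
$\q\mapsto-\q$ affect $\D$ only by a constant factor.

The theorem of Witten and Kontsevich \cite{W,Ko}, in the form of
\cite{DVV}, says that $L_j\D=0$ for all $j\geq-1$, where
\begin{align*}
L_j={}&\sum_{k\geq0}\frac{(2k+2j+1)!!}{(2k-1)!!}\,q_k\p_{k+j}
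+\frac\hbar2\sum_{k+l=j-1}(2k+1)!!\,(2l+1)!!\,\p_k\p_l\\
&+\delta_{j,-1}\frac{q_0^2}{2\hbar}+\frac{\delta_{j,0}}8 ,
\end{align*}
$\p_k=\p/\p q_k$, and $\p_k=0$ for $k<0$. By \eqref{WK} these are
identities between Laurent polynomials in $q_1$, so they hold at every
base point $c$. Put
\begin{equation}\label{fields}
y_-=\sum_{k\geq0}\frac{q_k\,\xi^{2k-1}}{(2k-1)!!},\qquad
\nabla_0=\sum_{k\geq0}\frac{(2k+1)!!}{\xi^{2k+3}}\,\p_k,\qquad
S_0=\frac1{4\xi^4}.
\end{equation}
The series $2\hbar\sum_{j\geq-1}L_j\xi^{-2j-4}$ is the polar part of
the operator in the next formula. Hence
\begin{equation}\label{Vir}
\big(y_-^2+2\hbar\,y_-\nabla_0+\hbar^2\nabla_0^2+\hbar S_0\big)\D
\quad\text{has no pole at }\xi=0 .
\end{equation}

\subsection{The ancestor potential}

Let $\D_N=\prod_{i=1}^N\D(\hbar;\q^i)$, where $\q\in\C^N[[z]]$. Let
$T(z)\colon E\to\C^N[[z]]$ be symplectic, and let
$c=c_1z+c_2z^2+\cdots\in zE[[z]]$ be such that
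$\delta(c):=\prod_i(T(0)c_1)_i\neq0$. We denote by $W_n(c;\bt)$ the
degree $n$ part of $\log T^\sharp\D_N$ at $c$. The part $W_0$ is
independent of $\bt$ and $\hbar$.

The {\em total ancestor potential} at $t\in B_{\rm ss}$ is
\begin{equation}\label{anc}
\A_t(\hbar;\bt)=\exp\sum_{n\geq1}W_n(-z\one;\bt),\qquad T=T_t .
\end{equation}
In other words, it is $T_t^\sharp\D_N$ divided by its degree 0 part.
This is the potential of \cite{M2}. Indeed, $T_t^\sharp$ is Givental's
operator $\widehat\Psi_t\widehat R_t$ (see \cite{G2}, Proposition 7.3),
and the rescaling by the Hessians $\Delta_i$ in \cite{M2} only removes
the degree 0 part, because
$\D(\hbar\Delta;\sqrt\Delta\,\q)=\Delta^{-1/48}\D(\hbar;\q)$. For
$n\geq1$ the function $W_n$ does not depend on the order or on the
signs of the rows of $T$.

\begin{lemma}\label{L:W}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] $W_n$ is a polynomial in $\hbar^{\pm1}$, $\delta(c)^{-1}$,
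and the coordinates of $c$ and $\bt$. The monomials that occur lie in
a finite set independent of $T$.
\item[(b)] The derivative of $W_n$ in $c$ along $e\in zE[[z]]$ is
$\p_eW_{n+1}$.
\item[(c)] $n\,W_n=-\p_eW_{n+1}$ for $e=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) holds for $\log\D_N$ at $Tc$ by \eqref{WK}. In each
degree, $\exp$, $T^\sharp$, and $\log$ involve only a bounded number
of algebraic operations, so it holds for $W_n$. Next, the derivatives
of $\D_N(c+\bt)$ in $c$ and in $\bt$ agree, and this is preserved by
operators with constant coefficients and by linear substitutions. This
gives (b). Finally, by \eqref{WK} the function $\D_N$ is an
eigenvector of $2\hbar\,\p/\p\hbar+\sum q_k^i\,\p/\p q_k^i$, and this
operator commutes with $T^\sharp$. Taking logarithms and comparing the
terms of degree $n$ we get (c).
\end{proof}

\section{The ancestors near a critical point of type
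\texorpdfstring{$A_2$}{A2}}

\subsection{The cubic polynomial}

Let $s\neq0$ and $\la(\zeta)=\zeta^3/3-s\zeta$. Near each of the
critical points $p_1,p_2=\pm\sqrt s$ we choose a coordinate $\xi$ with
$\la=\la(p_i)+\xi^2/2$. Let $\Omega$ be the space of germs of
holomorphic 1-forms along $\{p_1,p_2\}$, and let
$\Lap=(\Lap_{p_1},\Lap_{p_2})\colon\Omega\to\C^2[[z]]$. From now on
\[
E=\C\,d\zeta\oplus\C\,\zeta d\zeta,\qquad
\gamma_E=d\zeta\otimes\zeta d\zeta+\zeta d\zeta\otimes d\zeta,\qquad
M_s=\Lap|_E .
\]
Near $(p_i,p_j)$ the function
$\ell=\log(\zeta_1-\zeta_2)-\delta_{ij}\log(\xi_1-\xi_2)$ is
holomorphic. Hence so is the symmetric bidifferential
\[
b=d_1d_2\ell=\frac{d\zeta_1\,d\zeta_2}{(\zeta_1-\zeta_2)^2}
-\delta_{ij}\,\frac{d\xi_1\,d\xi_2}{(\xi_1-\xi_2)^2}.
\]

\begin{lemma}\label{L:V}
The series $M_s$ is symplectic and $V_{M_s}=(\Lap\otimes\Lap)\,b$.
\end{lemma}
\begin{proof}
By \eqref{parts}, $(z_1+z_2)(\Lap\otimes\Lap)b$ is the image under
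$\Lap\otimes\Lap$ of
\[
d\la_1\,d_2\ell+d_1\ell\,d\la_2
=\delta_{ij}\,d\xi_1\,d\xi_2-(\zeta_1+\zeta_2)\,d\zeta_1\,d\zeta_2 .
\]
Here we used $d\la=\xi\,d\xi=(\zeta^2-s)\,d\zeta$. The image is
$\gamma_{\C^2}-(M_s\otimes M_s)\gamma_E$.
\end{proof}

\begin{theorem}\label{t2}
Let $T=M_s$ and write $c_1=(\alpha+\beta\zeta)\,d\zeta$. For
$n\geq1$ the function $W_n(c;\bt)$ is a polynomial in $s$,
$(\alpha^2-s\beta^2)^{-1}$, $\hbar^{\pm1}$, and the coordinates of $c$
and $\bt$.
\end{theorem}

We prove this after deriving the equations on which it rests.

\subsection{Three loop equations}\label{sec:loop}

Put $c^\circ=-z\,d\zeta$ and $\eta^\circ=-\zeta\,d\la$. By
\eqref{parts} we have $\Lap\eta^\circ=M_sc^\circ$. Consider the
following formal functions of $\eta\in\Omega$, whose Taylor
coefficients are given degree 1:
\[
D(\eta)=\D_2(\Lap\eta^\circ+\Lap\eta),\qquad Z=e^{\hbar\,\p_b/2}D .
\]
Here $\p_b$ is the second order operator on $\Omega$ defined by the
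Taylor series of $b$. By Lemma \ref{L:V} and the chain rule,
\begin{equation}\label{ZM}
Z(\eta)=(M_s^\sharp\D_2)(c^\circ+\bt)
\qquad\text{whenever}\quad\Lap\eta=M_s\bt .
\end{equation}
For $\zeta\neq p_1,p_2$ let $\nabla$ be the derivative in $\eta$ along
\[
\frac{d\zeta_1}{\la'(\zeta)\,(\zeta-\zeta_1)^2}\in\Omega,
\]
viewed as a form in $\zeta_1$. Let $y=(\eta^\circ+\eta)/d\la$,
evaluated at $\zeta$, and let
\begin{align}
S&=\lim_{\zeta_1\to\zeta}\Big(
\frac1{\la'(\zeta)\la'(\zeta_1)(\zeta-\zeta_1)^2}
-\frac1{(\la(\zeta)-\la(\zeta_1))^2}\Big)\label{S}\\
&=\frac{\zeta^2}{(\zeta^2-s)^4}-\frac1{3(\zeta^2-s)^3}.\notag
\end{align}
With a formal variable $\kappa$ of degree 0 we define
\[
\Gamma=e^{\kappa y+\kappa^2\hbar S/2}\;e^{\kappa\hbar\nabla}.
\]
Near $p_i$, in each degree and at each order in $\kappa$, the
expression $\Gamma Z$ is a Laurent series in $\xi$. Its coefficients
are polynomials in $\hbar^{\pm1}$ and the Taylor coefficients of
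$\eta$.

\begin{lemma}\label{L:loop}
For $i=1,2$ and all $k\geq0$ we have
\[
\Res_{\zeta=p_i}\ \la^k\,(\Gamma Z)\,d\la\equiv0\pmod{\kappa^4}.
\]
\end{lemma}
\begin{proof}
Let us repeat the definitions with $\xi$ in place of $\zeta$. The
limit \eqref{S} becomes $S_0=1/(4\xi^4)$. In place of $\nabla$ we take
the derivative $\nabla_0$ along the germ which is
$d\xi_1/(\xi(\xi-\xi_1)^2)$ at $p_i$ and 0 at the other critical
point. Put
$\Gamma_0=e^{\kappa y+\kappa^2\hbar S_0/2}e^{\kappa\hbar\nabla_0}$.
The definition of $b$ gives
\[
\big[\tfrac12\p_b,\,y\big]=\nabla-\nabla_0,\qquad
[\nabla-\nabla_0,\,y]=\frac{b(\zeta,\zeta)}{d\la^2}=S-S_0 .
\]
Therefore
\[
e^{\hbar\p_b/2}\,e^{\kappa y}\,e^{-\hbar\p_b/2}
=e^{\kappa y+\kappa\hbar(\nabla-\nabla_0)}
=e^{\kappa y+\kappa^2\hbar(S-S_0)/2}\,e^{\kappa\hbar(\nabla-\nabla_0)},
\]
and $\Gamma Z=e^{\hbar\p_b/2}\,\Gamma_0D$. Since $\p_b$ does not
involve $\zeta$, it suffices to prove the congruence for $\Gamma_0D$.

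Split $y=y_++y_-$ into its even and odd parts in $\xi$. As
$d\la=\xi\,d\xi$, the series $y$ has at most a simple pole, so $y_+$
has no pole. Put $\q=\Lap_{p_i}(\eta^\circ+\eta)$. By \eqref{Lap}, the
series $y_-$ and the action of $\nabla_0$ on functions of $\q$ are
those in \eqref{fields}. We have
\[
\Gamma_0D=e^{\kappa y_+}\cdot
\big(e^{\kappa y_-+\kappa^2\hbar S_0/2}\,e^{\kappa\hbar\nabla_0}D\big),
\]
and the factor in parentheses is invariant under
$(\kappa,\xi)\mapsto(-\kappa,-\xi)$. So its part even in $\xi$
contains only even powers of $\kappa$, and the part of $\Gamma_0D$
even in $\xi$ equals
\[
e^{\kappa y_+}\Big(D+\frac{\kappa^2}2
\big(y_-^2+2\hbar\,y_-\nabla_0+\hbar^2\nabla_0^2+\hbar S_0\big)D
+O(\kappa^4)\Big).
\]
By \eqref{Vir} this has no pole modulo $\kappa^4$. The odd part
contributes nothing to the residue, because
$\la^kd\la=(\la(p_i)+\xi^2/2)^k\,\xi\,d\xi$.
\end{proof}

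\subsection{Proof of Theorem \ref{t2}}

We call a series depending on $s$ {\em regular} if each of its
coefficients is a polynomial in $s$. Let $\Phi_n$ be the degree $n$
part of $\log Z$. We restrict it to polynomial forms
$\eta=\sum_{l\geq1}a_l\,d(\zeta^l)$ and regard it as a series in
$\hbar^{\pm1}$ and the $a_l$. We claim that all derivatives
$\p\Phi_n/\p a_l$ are regular.

For $|\zeta|^2>|s|$ the geometric series gives
\begin{equation}\label{nabla}
\nabla=\frac1{\zeta^2-s}\sum_{l\geq1}\zeta^{-l-1}\frac{\p}{\p a_l},
\qquad\text{hence}\qquad
\oint h\,\nabla\,d\la=\p_{dh}
\end{equation}
for every polynomial $h(\zeta)$. Here $\oint$ is the integral over a
large circle divided by $2\pi\sqrt{-1}$. By Taylor's formula,
\begin{equation}\label{exp}
Z^{-1}\,\Gamma Z=e^{-\kappa\zeta}\exp\Big(\kappa\,\frac{\eta}{d\la}
+\frac{\kappa^2\hbar S}2
+\sum_{r,e\geq1}\frac{(\kappa\hbar\nabla)^r}{r!}\,\Phi_e\Big).
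\end{equation}
Each coefficient of this series is a rational function of $\zeta$
whose finite poles are among $p_1,p_2$. By Lemma \ref{L:loop},
\begin{equation}\label{global}
\oint\la^k\,(Z^{-1}\Gamma Z)\,d\la\equiv0\pmod{\kappa^4}.
\end{equation}

Let $n\geq1$ and assume the claim for all $\Phi_e$ with $1\leq e<n$.
The terms $\eta/d\la$, $\hbar S$, and $(\hbar\nabla)^r\Phi_e$ have
degrees $1$, $2$, and $e+r$. So the degree $n+1$ part of \eqref{exp}
is
\[
e^{-\kappa\zeta}\,\big(\kappa\hbar\,\nabla\Phi_n+P_n\big),
\]
where $P_n$ is a polynomial over $\mathbb{Q}$ in $\kappa$,
$\eta/d\la$, $\hbar S$, and the $(\hbar\nabla)^r\Phi_e$ with $r\geq1$
and $e<n$. By \eqref{S}, \eqref{nabla}, and the inductive assumption,
the expansion at $\zeta=\infty$ of each coefficient of $P_n$ lies in
$\C[s](\!(\zeta^{-1})\!)$. For $j=0,1,2$ the coefficient of
$\kappa^{j+1}$ in \eqref{global} gives
\[
\frac{(-1)^j}{j!}\,\hbar\;\p_{d(\la^k\zeta^j)}\Phi_n
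=-[\kappa^{j+1}]\oint\la^k\,e^{-\kappa\zeta}P_n\,d\la ,
\]
and the right-hand side is regular. The polynomial $\la^k\zeta^j$ has
leading term $3^{-k}\zeta^{3k+j}$. So these polynomials, with $k\geq0$
and $0\leq j\leq2$, form a basis of $\C[s,\zeta]$ over $\C[s]$. The
claim follows.

We now return to $W_n$. By repeated use of \eqref{parts}, the image
under $M_s$ of each basis vector $z^k\zeta^jd\zeta$ of $E[z]$ has the
form $\Lap\eta$ with $\eta\in\C[s,\zeta]\,d\zeta$. By \eqref{ZM} and
the claim, all first derivatives of $W_n(c^\circ;\bt)$ in $\bt$ are
regular. By parts (c) and (b) of Lemma \ref{L:W}, so are
$W_n(c^\circ;\bt)$ itself and its derivatives in $c$ of all orders at
$c^\circ$.

Finally, for fixed $s$ the function $\delta(c)$ is a non-zero multiple
of $(\alpha+\beta p_1)(\alpha+\beta p_2)=\alpha^2-s\beta^2$. By Lemma
\ref{L:W}(a) there is a $K$ such that $(\alpha^2-s\beta^2)^KW_n$ is a
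polynomial in $c$, $\bt$, and $\hbar^{\pm1}$, where $K$ and the finite
set of possible monomials do not depend on $s$. Its Taylor
coefficients at $c=c^\circ$ are regular. Hence it is a polynomial in
$s$ as well. \qed

\subsection{Proof of Theorem \ref{t1}}

Let $t_0\in B$ be such that $F(t_0,\cdot)$ has $r$ critical points of
type $A_2$ and $N-2r$ of type $A_1$. It suffices to extend the
coefficients of $\A_t$ to a small neighborhood $U$ of each such point.
Indeed, the extensions agree because $B_{\rm ss}$ is dense, and Lemma
\ref{L:codim} and Hartogs' theorem then extend them to $B$.

The rows \eqref{T} of $T_t$ that belong to the points of type $A_1$
are analytic on $U$, by the Morse lemma with parameters. Near a point
of type $A_2$, the versality theorem (see \cite{AGV}) gives fiber
coordinates $(\zeta,x_2,\dots,x_m)$, depending analytically on
$t\in U$, in which
\[
F=u(t)+\zeta^3/3-s(t)\,\zeta+\tfrac12(x_2^2+\cdots+x_m^2),
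\qquad s(t_0)=0 .
\]
For $t\in U\cap B_{\rm ss}$ we have $s(t)\neq0$, and two rows of $T_t$
belong to this chart. Let us carry out the Gaussian integration over
$x_2,\dots,x_m$ in \eqref{T}. The two components of $T_tv$ become
$\sum_{k\geq0}z^k\Lap(h_k\,d\zeta)$, where all $h_k(t,\zeta)$ are
analytic on one domain $U\times\{|\zeta|<\epsilon\}$, and we may assume
that $|s(t)|<\epsilon^2$ on $U$. Any analytic function $h$ on this
domain can be divided with remainder:
$h=\rho_0(t)+\rho_1(t)\zeta+(\zeta^2-s(t))\,\tilde h$, with
$\rho_0,\rho_1,\tilde h$ analytic on the same domain. By
\eqref{parts},
\[
\Lap(h\,d\zeta)=M_{s(t)}\big((\rho_0+\rho_1\zeta)\,d\zeta\big)
+z\,\Lap(\p_\zeta\tilde h\;d\zeta).
\]
Iterating this formula in each of the $r$ charts we obtain
\[
T_t=\big(M_{s_1(t)}\oplus\cdots\oplus M_{s_r(t)}\oplus{\rm Id}\big)\,G_t,
\qquad G_t(z)\colon H\to(E^{\oplus r}\oplus\C^{N-2r})[[z]],
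\]
where all coefficients of $G_t$ are analytic on the whole of $U$. Since
$T_t$ and the $M_{s_j(t)}$ are symplectic, so is $G_t$ for
$t\in U\cap B_{\rm ss}$, and by continuity for all $t\in U$. Hence
$V_{G_t}$ is analytic on $U$ too. By \eqref{comp},
\begin{equation}\label{final}
T_t^\sharp\D_N=G_t^\sharp\Big(\D_{N-2r}\cdot
\prod_{j=1}^rM_{s_j(t)}^\sharp\D_2\Big),
\end{equation}
where the product is expanded at $c(t)=-z\,G_t(z)\one$.

Recall that $\omega$ is a volume form and that $\p_\one F=1$ at the
critical points. It follows that the last $N-2r$ components of
$c_1(t_0)=-G_{t_0}(0)\one$ are non-zero, and that each component
$(\alpha_j+\beta_j\zeta)\,d\zeta\in E$ has $\alpha_j(t_0)\neq0$. Since
$s_j(t_0)=0$, after shrinking $U$ neither these $N-2r$ components nor
the functions $\alpha_j^2-s_j\beta_j^2$ vanish on $U$. By \eqref{WK}
and Theorem \ref{t2}, the product in \eqref{final}, divided by its
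degree 0 part, is in each degree a polynomial with coefficients
analytic on $U$. The operation $G_t^\sharp$ preserves this property.
By \eqref{anc} the result is $\A_t$. \qed

\end{document}
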